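# Subsidy-Free Growth of Online Platforms: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A young two-sided platform must recruit service providers before it has enough customers to pay them. Ekbatani and Caldentey (2026) proved that, in their stochastic growth model, this costs the platform nothing: deferred compensation attains the same value as unlimited outside funding. Their proof repairs the optimal subsidized policy one deficit at a time. We prove the theorem by writing down an optimal fee in closed form. The platform collects a fee only when its cumulative discounted surplus sets a new record, and it collects the amount by which the record is beaten. Feasibility and optimality follow from three short inequalities. A pro rata rule then turns this fee into individual contracts, replacing an appeal to Farkas' lemma. The argument is self-contained and uses only finite sums.

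## 1. Introduction

Customers come to a platform for its service providers (servers), and servers come for its customers. A growing platform therefore passes through states in which revenue does not cover what its servers could earn elsewhere. It can fill this gap with outside money, or it can promise the servers more later. Such promises must be paid from future revenue, and they must keep every server willing to stay at every stage.

The main theorem of Ekbatani and Caldentey (2026, Theorem 1), hereafter EC, says that promises do as well as outside money when the platform and its servers discount at the same rate. The platform can grow at full speed to the size it would choose with unlimited funding, earn the same payoff, and never run a deficit.

In this paper, we give a short proof of that theorem. Track the platform's cumulative discounted surplus, that is, its revenue less the servers' outside options. Let the platform's cumulative fee be the *running maximum* of this surplus. A running maximum never falls, so no subsidy is needed. It never lies below the surplus, so the servers are never paid ahead of time and lose nothing by staying. It remains only to check that the surplus ends at its maximum, so that all arrears are settled. This holds because the platform would otherwise have done better to stop growing at the peak.

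### 1.1 Results and Contributions

The theorem is due to EC. Our contribution is the proof, which simplifies theirs in three places.

1. **A formula replaces the recursive construction.** EC prove that continuation values are nonnegative, establish a lemma and a corollary on moving revenue between states, and then iterate a repair procedure while maintaining three invariants. We define the fee by one formula and verify it directly (Theorem 1). No transfer lemma, iteration or termination argument is needed.

2. **An identity gives the upper bound.** Every growth plan is an explicit average of full-speed plans (Lemma 1). This replaces an extreme-point argument.

3. **Individual contracts need no duality.** The theorem concerns a program in which the servers' participation constraints are pooled. EC return to individual contracts through Farkas' lemma. We do so by repaying arrears pro rata (Proposition 1).

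### 1.2 Roadmap of Analysis and Results

Section 2 discusses earlier work and Section 3 sets out the model. Section 4 states the results, and Appendix A proves them. The proof of the main theorem consists of A.1 and A.2. No result of EC or of any other paper is used in the proofs.

## 2. Literature Review

The argument draws on three lines of work.

**Platform Growth.** Lian and van Ryzin (2021) study growth driven by prices and subsidies in an aggregate model. The closest work is EC, which introduced the server-level model and, to our knowledge, contains the only previous proof of the theorem. We take from EC the formulation in terms of effective discount factors, the pooled constraint, and the plan of matching a relaxed upper bound. Step 2 of our proof of Theorem 1 rests on the same comparison with early stopping as their lemma on nonnegative continuation values. Their Appendix B, which builds on the theorem, shows that liability-minimizing fees alternate between repayment and retention. Our fee is a closed form for such a policy (Remark 1), and we use it to prove the theorem itself.

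**Intertemporal Compensation.** Michelacci and Quadrini (2009) show how financially constrained firms borrow from their workers through back-loaded wages. Fees charged only above a previous peak are the high-water mark provisions of fund management (Goetzmann et al. 2003), from which we borrow the name.

**Reflection and Optimal Truncation.** Correcting a path by its running extremum is the reflection map of Skorokhod (1961). In discrete time, the gap between the two obeys the waiting-time recursion of Lindley (1952). Comparing a project with its earlier truncations is a classical device in capital budgeting (Arrow and Levhari 1969). Our observation is that EC's financing problem is solved by this reflection.

## 3. Model Description

We restate the model of EC. Each customer pays $p>0$. All parties discount at rate $r>0$, and each server has an outside option of present value $w>0$. With $k$ active servers, customers arrive at rate $\lambda_k\in[0,\Lambda]$ and candidate servers arrive at rate $m_k\ge 0$.

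The platform starts empty and admits servers at rates $\mu_k\le m_k$. Its final size $S$ is the first $k$ with $\mu_k=0$. The expected discount factor on reaching size $k$ is $\alpha_k=\prod_{\ell<k}\mu_\ell/(r+\mu_\ell)$. Choosing admission rates therefore amounts to choosing a *growth plan* $(\alpha,S)$ with

$$
\alpha_0=1,\qquad 0<\alpha_{k+1}\le \frac{m_k}{r+m_k}\,\alpha_k\quad(k<S),\qquad \alpha_k=0\quad(k>S). \tag{1}
$$

Put $d_k=\alpha_k-\alpha_{k+1}$. Then $d_k>0$ for $0\le k\le S$, and $\sum_{\ell=k}^S d_\ell=\alpha_k$.

Cash flows are quoted as perpetuity values, that is, as flow rates divided by $r$. Revenue and surplus in state $k$ are

$$
a_k=\frac{p\lambda_k}{r}\qquad\text{and}\qquad b_k=a_k-wk .
$$

The platform keeps a fee $\Gamma(k)$ and pays $\gamma_s(k)$ to the $s$-th server, $1\le s\le k$. A stream $x$ has continuation value $X_k=(d_k/\alpha_k)\,x_k+(\alpha_{k+1}/\alpha_k)\,X_{k+1}$, with $X_{S+1}=0$. Multiplying by $\alpha_k$ and summing gives

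$$
\alpha_kX_k=\sum_{\ell=k}^S d_\ell\,x_\ell. \tag{2}
$$

We write $J_k$, $V_k$ and $v_s(k)$ for the continuation values of $\Gamma$, $a-\Gamma$ and $\gamma_s$, respectively.

The *server-level program* $\mathcal P_{\rm Main}$ maximizes $J_0$ over growth plans and nonnegative $\Gamma,\gamma$. It requires budget balance, $\Gamma(k)+\sum_{s=1}^k\gamma_s(k)=a_k$, and dynamic individual rationality,

$$
v_s(k)\ge w\qquad(1\le s\le k\le S). \tag{DIR}
$$

The *aggregate program* $\mathcal P_{\rm Agg}$ maximizes $J_0$ over growth plans and fees with $0\le\Gamma(k)\le a_k$. It requires dynamic collective rationality,

$$
V_k\ge w\Big(k+\sum_{s=k+1}^S\frac{\alpha_s}{\alpha_k}\Big)\qquad(0\le k\le S). \tag{DCR}
$$

Its optimal value is $J^*$. The *relaxed program* is $\mathcal P_{\rm Agg}$ without the constraint $\Gamma\ge0$, so it permits unlimited subsidies.

**Model Discussion.** EC assume that $\lambda_k$ is nondecreasing, which we will not need. Their relaxed objective starts at state $1$, corresponding to $\lambda_0=0$. We keep the state-$0$ term, which vanishes in that case. Finally, any nonnegative split of $a_k$ can be carried out through job assignments, as in EC. Pay $p(1-\Gamma(k)/a_k)$ per job and assign jobs in proportion to $\gamma_s(k)$, or pay nothing if all $\gamma_s(k)$ vanish.

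## 4. Optimal Growth Trajectory

Since $\alpha_s=\sum_{\ell\ge s}d_\ell$, we have $k\alpha_k+\sum_{s>k}\alpha_s=\sum_{\ell\ge k}\ell\,d_\ell$. By (2), constraint (DCR) is therefore equivalent to

$$
\sum_{\ell=k}^S d_\ell\,\Gamma(\ell)\;\le\;\sum_{\ell=k}^S d_\ell\,b_\ell\qquad(0\le k\le S). \tag{3}
$$

In words, future fees may never exceed future surplus. The case $k=0$ is also implied by the case $k=1$ and $\Gamma(0)\le a_0=b_0$, so it makes no difference whether it is imposed.

### 4.1 Optimal Policy

Let $\hat\alpha_k=\prod_{\ell<k}m_\ell/(r+m_\ell)$, and call a size $n$ *reachable* if $\hat\alpha_n>0$. For reachable $n$, the *full-speed plan* $\alpha^{(n)}$ admits every candidate until size $n$. Thus $\alpha^{(n)}_k=\hat\alpha_k$ for $k\le n$ and $\alpha^{(n)}_k=0$ for $k>n$. Its discounted surplus is

$$
\Phi(n)=\sum_{\ell=0}^{n-1}(\hat\alpha_\ell-\hat\alpha_{\ell+1})\,b_\ell+\hat\alpha_n b_n .
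$$

EC's one-dimensional program is

$$
\hat J=\sup_{n\text{ reachable}}\Phi(n). \tag{$\mathcal P_{\rm relax}$}
$$

**Lemma 1 (Relaxed Program).** *The supremum $\hat J$ is attained, and it is the optimal value of the relaxed program. For any maximizer $\hat S$ of $\Phi$, the plan $\alpha^{(\hat S)}$ with fee $\Gamma=b$ is optimal for that program.*

The fee $b_k$ is negative whenever revenue falls short of the servers' outside options. To obtain a nonnegative fee, fix any maximizer $\hat S$ and let $d_k$ be the weights of the plan $\alpha^{(\hat S)}$. Define the cumulative surplus and its *high-water mark* by $P_{-1}=H_{-1}=0$ and

$$
P_k=\sum_{\ell=0}^k d_\ell\,b_\ell,\qquad H_k=\max\{P_{-1},P_0,\dots,P_k\}\qquad(0\le k\le\hat S). \tag{4}
$$

**Theorem 1 (Ekbatani and Caldentey, with an explicit fee).** *The programs $\mathcal P_{\rm Agg}$ and $\mathcal P_{\rm relax}$ have the same value, $J^*=\hat J$. For every maximizer $\hat S$ of $\Phi$, an optimal solution of $\mathcal P_{\rm Agg}$ is given by $S^*=\hat S$, $\alpha^*_k=\hat\alpha_k$ and*

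$$
\Gamma^*(k)=\frac{H_k-H_{k-1}}{d_k}\qquad(0\le k\le \hat S). \tag{5}
$$

The gap $H_k-P_k$ is the time-zero value of the arrears owed to the servers on leaving state $k$. While this gap is positive, they receive all the revenue.

**Remark 1.** Let $\Gamma$ be any optimal fee for the same plan, and put $C_k=\sum_{\ell\le k}d_\ell\Gamma(\ell)$. Then $C$ is nonnegative and nondecreasing, and $C_{\hat S}=P_{\hat S}$. So (3) gives $C_k\ge P_k$ for all $k$, and hence $C_k\ge H_k$. The fee $\Gamma^*$ thus minimizes the arrears $C_k-P_k$ in all states at once. This is the usual minimality property of Skorokhod's map.

### 4.2 Seniority-based Servers' Compensation

We now divide the servers' total pay among them. Each active server accrues $wd_k$ in state $k$. The platform pays the same fraction of every server's balance and carries the rest forward.

Formally, take any feasible solution of $\mathcal P_{\rm Agg}$. Let $D_k=\sum_{\ell=k}^S d_\ell\,(b_\ell-\Gamma(\ell))\ge0$ be the slack in (3), with $D_{S+1}=0$. The fraction carried forward is

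$$
\rho_k=\frac{D_{k+1}}{D_k+wk\,d_k}\qquad(1\le k\le S).
$$

Start the servers' balances at $\delta_1(1)=D_1$ and $\delta_s(s)=0$ for $s\ge2$. For $1\le s\le k\le S$, set

$$
d_k\gamma_s(k)=(1-\rho_k)\big(\delta_s(k)+wd_k\big),\qquad \delta_s(k+1)=\rho_k\big(\delta_s(k)+wd_k\big). \tag{6}
$$

**Proposition 1.** *Every feasible solution of $\mathcal P_{\rm Main}$ satisfies (DCR). Conversely, let $(\alpha,\Gamma,S)$ be feasible for $\mathcal P_{\rm Agg}$ with $\Gamma(0)=a_0$, which is automatic if $\lambda_0=0$. Then the payments (6) make it feasible for $\mathcal P_{\rm Main}$, and $\gamma_1(k)\ge\dots\ge\gamma_k(k)$ in every state.*

Since $\Gamma^*(0)=b_0=a_0$, the proposition applies to the policy in Theorem 1. Hence $\mathcal P_{\rm Main}$ also has value $\hat J$, attained by (5) and (6).

**Example 1.** Let $p=r=w=1$ and $m_k=1$ for all $k$. Let $\lambda_0=0$, $\lambda_1=\lambda_2=\lambda_3=2$, and $\lambda_k=12$ for $k\ge4$. Then $\hat S=4$ and $\hat J=11/16$.

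| $k$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $b_k$ | 0 | 1 | 0 | −1 | 8 |
| $16\,d_k$ | 8 | 4 | 2 | 1 | 1 |
| $16\,P_k$ | 0 | 4 | 4 | 3 | 11 |
| $16\,H_k$ | 0 | 4 | 4 | 4 | 11 |
| $\Gamma^*(k)$ | 0 | 1 | 0 | 0 | 7 |

The relaxed policy needs a subsidy in state 3. Under (5) and (6), the three active servers instead receive $2/3$ each in that state. In state 4 they receive $4/3$ each, while the newcomer receives $1$.

## 5. Conclusion

Outside funding has no value in EC's baseline model because the cumulative surplus of an optimal growth plan ends at its peak. The platform can then collect the running maximum of that surplus and repay its servers pro rata. The argument relies on a common discount rate, which gives arrears the same value to both sides. It does not cover EC's extension to more impatient servers, where they find that financing does help.

## Appendix A. Proofs

### A.1 Proof of Lemma 1

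Take a feasible solution of the relaxed program. Put $\theta_k=\alpha_k/\hat\alpha_k$ for $k\le S$ and $\theta_{S+1}=0$. By (1), all sizes up to $S$ are reachable and $1=\theta_0\ge\theta_1\ge\dots\ge\theta_{S+1}=0$. Hence

$$
\alpha=\sum_{n=0}^S(\theta_n-\theta_{n+1})\,\alpha^{(n)}
$$

is a convex combination of full-speed plans. Indeed, for $k\le S$ the $k$-th coordinate of the right side telescopes to $\theta_k\hat\alpha_k=\alpha_k$. The sum $\sum_\ell(\alpha_\ell-\alpha_{\ell+1})b_\ell$ is linear in $\alpha$, so (3) at $k=0$ gives

$$
J_0\le\sum_{\ell=0}^S d_\ell\,b_\ell=\sum_{n=0}^S(\theta_n-\theta_{n+1})\,\Phi(n)\le\hat J .
$$

Conversely, the plan $\alpha^{(n)}$ with $\Gamma=b\le a$ satisfies (3) with equality and earns $\Phi(n)$.

It remains to see that $\Phi$ has a maximizer. Since $b_0\ge0$ and $b_k\le p\Lambda/r-wk$, there is a largest reachable $N$ with $b_N\ge0$. For reachable $n>N$, passing from $\Phi(N)$ to $\Phi(n)$ moves weight from $b_N$ to the negative numbers $b_{N+1},\dots,b_n$. So $\Phi(n)\le\Phi(N)$, and the supremum is attained in $\{0,\dots,N\}$. $\square$

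### A.2 Proof of Theorem 1

Lemma 1 gives $J^*\le\hat J$. It suffices to show that (5) is feasible and earns $\hat J$. Write $S=\hat S$ and $\alpha=\alpha^{(S)}$, so that $P_S=\Phi(S)=\hat J$.

*Step 1: The fee is within budget.* We have $H_k=\max\{H_{k-1},P_k\}$ and $H_{k-1}\ge P_{k-1}$. Therefore

$$
0\le H_k-H_{k-1}\le\max\{0,\;P_k-P_{k-1}\}=d_k\max\{0,b_k\}\le d_k\,a_k ,
$$

which says that $0\le\Gamma^*(k)\le a_k$.

*Step 2: The surplus ends at its peak.* Since $P_0\ge0=P_{-1}$, we have $H_S=P_j$ for some $j\in\{0,\dots,S\}$. Then $d_jb_j=P_j-P_{j-1}\ge0$, so $b_j\ge0$. Using $d_j+\alpha_{j+1}=\hat\alpha_j$ and the optimality of $S$,

$$
H_S=P_j\le P_j+\alpha_{j+1}b_j=\Phi(j)\le\Phi(S)=P_S .
$$

Hence $H_S=P_S$.

*Step 3: The servers participate.* For $0\le k\le S$,

$$
\sum_{\ell=k}^S d_\ell\,\Gamma^*(\ell)=H_S-H_{k-1}\le P_S-P_{k-1}=\sum_{\ell=k}^S d_\ell\,b_\ell .
$$

This is (3). At $k=0$ it holds with equality, so $J_0=P_S=\hat J$. $\square$

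### A.3 Proof of Proposition 1

Take a feasible solution of $\mathcal P_{\rm Main}$. Using budget balance in (2), exchanging the order of summation, and applying (DIR), we get

$$
\alpha_kV_k=\sum_{s=1}^k\alpha_k\,v_s(k)+\sum_{s=k+1}^S\alpha_s\,v_s(s)\ge w\Big(k\alpha_k+\sum_{s=k+1}^S\alpha_s\Big).
$$

This is (DCR).

For the converse, the definition of $D_k$ gives

$$
D_k+wk\,d_k=d_k\big(a_k-\Gamma(k)\big)+D_{k+1}\qquad(1\le k\le S). \tag{7}
$$

The left side is positive and both terms on the right are nonnegative, so $\rho_k\in[0,1]$. All balances and payments in (6) are therefore nonnegative. Also $\rho_S=0$, so $\delta_s(S+1)=0$.

*Budget balance.* State $0$ is balanced by hypothesis. The identity $\sum_{s=1}^k\delta_s(k)=D_k$ holds for $k=1$. It passes from $k$ to $k+1$ because $\rho_k(D_k+wk\,d_k)=D_{k+1}$ and the newcomer's balance is zero. Summing the payments in (6) and using (7),

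$$
d_k\sum_{s=1}^k\gamma_s(k)=(1-\rho_k)(D_k+wk\,d_k)=d_k\big(a_k-\Gamma(k)\big).
$$

*Participation.* By (6), $d_\ell\gamma_s(\ell)=wd_\ell+\delta_s(\ell)-\delta_s(\ell+1)$. Summing over $\ell=k,\dots,S$ gives

$$
\alpha_k\,v_s(k)=w\alpha_k+\delta_s(k)\ge w\alpha_k ,
$$

which is (DIR).

*Seniority.* When server $s+1$ joins, $\delta_s(s+1)\ge0=\delta_{s+1}(s+1)$. From then on, (6) applies the same nondecreasing maps to both balances. Hence $\gamma_s(k)\ge\gamma_{s+1}(k)$ for all $k>s$. $\square$
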